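\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[A short existence proof for the stochastic SKT model]{A short existence proof
for stochastic Shigesada--Kawasaki--Teramoto population models}
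\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braukhoff, Huber, and J\"ungel showed that the Shigesada--Kawasaki--Teramoto
cross-diffusion system with multiplicative noise has global nonnegative martingale
solutions, in every space dimension with self-diffusion and in at most two dimensions
without it. We give a short proof that treats both cases at once and needs less from
the noise. The logarithms of the densities are approximated by polynomials, which
leads to an ordinary stochastic differential equation with the entropy as a Lyapunov
function. The resulting bound in probability is enough to pass to the limit, using
compactness for real-valued processes only. No higher-order moments, fractional time
regularity, or infinite-dimensional It\^o formula are required.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

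\section{Introduction}

In the model of Shigesada, Kawasaki, and Teramoto (SKT) \cite{SKT79}, competing
populations move away from crowded regions and may thereby separate in space.
For $n$ species in a randomly fluctuating habitat $\dom\subset\R^d$, the densities
$u=(u_1,\ldots,u_n)$ are governed by
\begin{equation}\label{1.eq}
  \dd u_i - \diver\bigg(\sum_{j=1}^n A_{ij}(u)\na u_j\bigg)\dd t
  = \sum_{j=1}^n\sigma_{ij}(u)\dd W_j\quad\mbox{in }\dom,\ t>0,\ i=1,\ldots,n,
\end{equation}
together with
\begin{equation}\label{1.bic}
  u_i(0)=u_i^0\quad\mbox{in }\dom,\qquad
  \sum_{j=1}^n A_{ij}(u)\na u_j\cdot\nu=0\quad\mbox{on }\pa\dom,\ t>0.
\end{equation}
Here $\nu$ is the outer normal, the $W_j$ are independent cylindrical Wiener processes,
and
\begin{equation}\label{1.SKT}
  A_{ij}(u)=\delta_{ij}\bigg(a_{i0}+\sum_{k=1}^n a_{ik}u_k\bigg)+a_{ij}u_i
\end{equation}
with nonnegative constants $a_{ij}$. One speaks of the model {\em with self-diffusion}
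when all $a_{ii}$ are positive, and of the model {\em without self-diffusion} when
they vanish and all $a_{i0}$ are positive.

Global nonnegative martingale solutions to \eqref{1.eq}--\eqref{1.SKT} were constructed
by Braukhoff, Huber, and J\"ungel \cite{BHJ23}, under the detailed-balance condition
$\pi_ia_{ij}=\pi_ja_{ji}$ and, without self-diffusion, for $d\le 2$. Earlier results
were local in time \cite{KuNe20} or concerned systems with quadratic coefficients
\cite{DJZ19} or volume filling \cite{DHJKN21}. The preprint \cite{DHJ20} proposes a
Wong--Zakai approach for smooth domains, finitely many Brownian motions, and
differentiable pointwise noise, and in that setting it states a result without
self-diffusion for $d\le3$. The method of \cite{BHJ23} was adapted to conservative noise
in \cite{Hub25}. Our purpose is to prove the results of \cite{BHJ23} in a simpler way.

The difficulty is that $A(u)$ need not be positive semidefinite, so that testing
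with $u$ gives no estimate. One has to rely on the entropy
\begin{equation}\label{1.h}
  \Ent(u)=\int_\dom h(u)\dd x,\qquad
  h(u)=\sum_{i=1}^n\pi_i\big(u_i(\log u_i-1)+1\big),
\end{equation}
and hence on the test function $\log u_i$, which a Galerkin scheme for $u$ does not
admit. In \cite{BHJ23}, the relation between $u$ and its entropy variable is
therefore perturbed by an elliptic operator of high order. The perturbed equation is
solved in a negative Sobolev space, and the entropy is estimated by an
infinite-dimensional It\^o formula. The perturbation is then removed by means of
higher-order moments, Gagliardo--Nirenberg inequalities, fractional time regularity,
and the Skorokhod--Jakubowski theorem, separately for the two cases.

We keep the idea of a perturbed change of variables and replace the rest by three
observations. First, a Galerkin scheme does work if it is $w=\log u$ that lies in the
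Galerkin space. Let $V_N$ be an $N$-dimensional space of polynomials and $P_N$ the
projection onto it. Then
\begin{equation}\label{1.Q}
  w\mapsto v=P_Ne^w+\frac{w}{N}
\end{equation}
is a diffeomorphism of $V_N$, and the projected equation is an ordinary stochastic
differential equation for $v$. Second, a single stopping argument bounds the entropy
and its production in probability, and no other probabilistic estimate is needed.
Third, this bound makes $u-P_Ku$ uniformly small in $L^2$ for large $K$
(Lemma \ref{lem.est}, the only place where the two cases differ). Thus it suffices
to obtain convergence of the real-valued processes given by the coefficients of $v$.
Convergence of the densities then follows path by path.

The outcome is the following theorem, made precise in Section \ref{sec.main}.

\begin{theorem}[Informal statement]
Assume detailed balance. Let $\sigma$ be Lipschitz continuous on $L^2(\dom)$, and let
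the It\^o correction of the entropy be controlled by the entropy. If each species has
self-diffusion, or if $d\le2$ and all $a_{i0}$ are positive, then
\eqref{1.eq}--\eqref{1.SKT} admits a nonnegative martingale solution on $[0,\infty)$.
\end{theorem}

Two hypotheses of \cite{BHJ23} turn out to be unnecessary: the bound on the
martingale part of the entropy, and the sublinear growth of $\sigma$ in two dimensions
without self-diffusion.

Let us name the sources of the ingredients. The entropy structure of the deterministic
model was exploited in \cite{GGJ03,ChJu04,ChJu06} for two species and in \cite{CDJ18}
for $n$ species; see \cite{Jue15} for the general method. Galerkin discretizations of
the entropy variable are known for deterministic systems \cite{Egg19,BPS22,GJP24}.
The map \eqref{1.Q} is a finite-dimensional counterpart of the operator $Q_\varepsilon$
of \cite{BHJ23}, and parts (ii) and (iii) of our Lemma \ref{lem.Q} correspond to two
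lemmas in Section 4 of that paper. Essentially the same map occurs in the regularized
moment closures of kinetic theory \cite{AFH19}. The use of the $L\log L$ bound at the
critical exponent for $d=2$ also appears in \cite{BHJ23}, and the weak formulation with
the flux $\na(u_iu_j)$ in \cite{DHJ20}. We exclude explosion by Khasminskii's Lyapunov
argument \cite{Kha12}. Tightness via quadratic variations is a classical device
\cite[Chapter VI]{JaSh03}, and we identify the stochastic integral by the method of
\cite{BrOn13,HoSe12}. No existence result or estimate for cross-diffusion systems is
quoted in the proof.

Section \ref{sec.main} contains the hypotheses and results. The map \eqref{1.Q} is
studied in Section \ref{sec.op} and the approximate equation in Section
\ref{sec.approx}. We pass to the limit in Section \ref{sec.skt} and recover the
formulations of \cite{BHJ23} in Section \ref{sec.cor}. Examples of noise terms follow
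in Section \ref{sec.noise}. A standard lemma on local martingales is proved in
Appendix \ref{sec.app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation and main result}\label{sec.main}

\subsection{Notation and stochastic framework}

Products, quotients, inequalities, $\exp$, and $\log$ are understood componentwise for
vectors, and $\one=(1,\ldots,1)$. With the weights $\pi_i>0$ from (A3) below, we put
$$
  (f,g)=\sum_{i=1}^n\pi_i\int_\dom f_ig_i\,\dd x,\qquad \|f\|=(f,f)^{1/2},
$$
whenever the integrals exist. We write $L^2_\pi$ for $L^2(\dom;\R^n)$ with this inner
product, $L^2_+$ for its cone of nonnegative functions, and
$G_c=\{u\in L^2_\pi:c^{-1}\le u_i\le c\mbox{ for all }i\}$ for $c\ge1$.

Let $(\Omega,\mathcal F,\F,\Prob)$ be a stochastic basis satisfying the usual
conditions, and let $(e_k)$ be an orthonormal basis of a separable Hilbert space $U$.
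Then $W_j=\sum_ke_kW_j^k$ with independent $\F$-Brownian motions $W_j^k$, and the
$\sigma_{ij}(u)$ are Hilbert--Schmidt operators from $U$ to $L^2(\dom)$. We enumerate
the pairs $(j,k)$ by a single index $\ell\in\N$ and set
$$
  \beta_\ell=W_j^k,\qquad
  \sigma_\ell(u)=(\sigma_{1j}(u)e_k,\ldots,\sigma_{nj}(u)e_k)\in L^2_\pi.
$$
The noise in \eqref{1.eq} becomes $\sigma(u)\dd W=\sum_\ell\sigma_\ell(u)\dd\beta_\ell$,
and the Hilbert--Schmidt norm of $\sigma(u)$ is equivalent to the norm of
$(\sigma_\ell(u))_\ell$ in $\ell^2(L^2_\pi)$.

For $u\ge0$ and $i,j=1,\ldots,n$, we define
$$
  z_{i0}=\sqrt{u_i},\qquad z_{ij}=\sqrt{u_iu_j},\qquad
  F_i(u)=\sum_{j=0}^na_{ij}z_{ij}^2=u_i\bigg(a_{i0}+\sum_{j=1}^na_{ij}u_j\bigg).
$$
If $u\in H^1(\dom;\R^n)$, the product rule gives
\begin{equation}\label{2.flux}
  \sum_{j=1}^nA_{ij}(u)\na u_j=\na F_i(u).
\end{equation}
The weak form of the diffusion term is accordingly
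$$
  b(u,\phi)=\sum_{i=1}^n\pi_i\int_\dom\na F_i(u)\cdot\na\phi_i\,\dd x.
$$

\subsection{Assumptions}

The following hypotheses are in force throughout.

\begin{itemize}
\item[(A1)] Domain: $\dom\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain.
\item[(A2)] Initial datum: $u^0$ is an $\mathcal F_0$-measurable random variable in
$L^1(\dom;\R^n)$ with $u^0\ge0$ and $\E\Ent(u^0)<\infty$.
\item[(A3)] Diffusion matrix: all $a_{ij}$ are nonnegative, and
$\pi_ia_{ij}=\pi_ja_{ji}$ for $i,j=1,\ldots,n$ with some $\pi_1,\ldots,\pi_n>0$.
\item[(A4)] Multiplicative noise: $\sigma:L^2_+\to\ell^2(L^2_\pi)$ is continuous,
Lipschitz continuous on each $G_c$, and satisfies
$\sum_\ell\|\sigma_\ell(u)\|^2\le C_\sigma(1+\|u\|^2)$.
\item[(A5)] It\^o correction: there is $\kappa>0$ such that, for all
$u\in\bigcup_{c\ge1}G_c$,
$$
  \frac12\sum_{\ell=1}^\infty\big(\sigma_\ell(u),\sigma_\ell(u)/u\big)
  \le\kappa\big(1+\Ent(u)\big).
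$$
\end{itemize}

\begin{remark}[Comparison of the assumptions]\label{rem.ass}\rm
These conditions follow from those with the same labels in \cite{BHJ23}. Conditions
(A1) and (A3) are unchanged. The initial datum in \cite{BHJ23} belongs to
$L^\infty(\Omega;L^2)$, which implies (A2) since $h(u)\le C(1+|u|^2)$. The map $\sigma$
is globally Lipschitz continuous there, which implies (A4). Finally, Assumption (A5) of
\cite{BHJ23} consists of two inequalities for bounded functions $u$ of $(x,t)$, of which
the second reads
$$
  \int_0^t\sum_{k=1}^\infty\int_\dom\operatorname{tr}
  \big[(\sigma(u)e_k)^Th''(u)\sigma(u)e_k\big]\dd x\dd s
  \le C_h\bigg(1+\int_0^t\Ent(u)\dd s\bigg).
$$
As $h''(u)=\operatorname{diag}(\pi_i/u_i)$, we obtain our (A5) by fixing one $t>0$ and
inserting time-independent functions $u\in G_c$. The first inequality is not used.
\end{remark}

\subsection{Main results}

\begin{definition}[Martingale solution]\label{def.sol}
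A {\em global nonnegative martingale solution} to \eqref{1.eq}--\eqref{1.SKT} consists
of a stochastic basis
$(\widetilde\Omega,\widetilde{\mathcal F},\widetilde\F,\widetilde\Prob)$ satisfying the
usual conditions, independent cylindrical $\widetilde\F$-Wiener processes
$\widetilde W_1,\ldots,\widetilde W_n$, and an adapted $L^1(\dom;\R^n)$-valued process
$\widetilde u\ge0$ such that $\widetilde u(0)$ has the law of $u^0$ and, almost surely,
\begin{itemize}
\item[(i)] $\widetilde u:[0,\infty)\to L^1(\dom;\R^n)$ is weakly continuous;
\item[(ii)] $\widetilde u\in L^2(0,T;L^2_\pi)$ and
$F_i(\widetilde u)\in L^1(0,T;W^{1,1}(\dom))$ for all $i$ and all $T>0$;
\item[(iii)] for all $t\ge0$ and $\phi\in C^1(\R^d;\R^n)$,
\begin{equation}\label{2.weak}
  (\widetilde u(t),\phi)=(\widetilde u(0),\phi)-\int_0^tb(\widetilde u,\phi)\dd s
  +\bigg(\int_0^t\sigma(\widetilde u)\dd\widetilde W,\phi\bigg).
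\end{equation}
\end{itemize}
\end{definition}

We set $\sigma(\widetilde u(s))=0$ at the times, of measure zero, at which
$\widetilde u(s)\notin L^2_\pi$. By (ii) and (A4), the stochastic integral is a
continuous $L^2_\pi$-valued local martingale.

\begin{theorem}[Existence]\label{thm.main}
Let (A1)--(A5) hold, and suppose that for each $i=1,\ldots,n$,
\begin{equation}\label{2.nondeg}
  a_{ii}>0\qquad\mbox{or}\qquad\big(a_{i0}>0\mbox{ and }d\le2\big).
\end{equation}
Then there is a global nonnegative martingale solution. Almost surely, for all $T>0$,
it satisfies $\sup_{t\le T}\Ent(\widetilde u(t))<\infty$, and the associated functions
$\widetilde z_{ij}$ belong to $L^2(0,T;H^1(\dom))$ whenever $a_{ij}>0$
($1\le i\le n$, $0\le j\le n$).
\end{theorem}

Fix an integer $m>d/2+1$ and let
$H^m_\nu(\dom)=\{\varphi\in H^m(\dom):\na\varphi\cdot\nu=0\mbox{ on }\pa\dom\}$; this is
the space $D(L)$ of \cite{BHJ23}. By Remark \ref{rem.ass}, the next two statements
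contain the two existence theorems of \cite[Section 2.3]{BHJ23}.

\begin{corollary}[SKT model with self-diffusion]\label{cor.1}
Let (A1)--(A5) hold and $a_{ii}>0$ for all $i$. Then the solution of Theorem
\ref{thm.main} is adapted as an $H^m_\nu(\dom)'$-valued process and, almost surely,
$$
  \widetilde u_i\in C^0([0,T];H^m_\nu(\dom)')\cap L^2(0,T;H^1(\dom))
  \quad\mbox{for all }T>0,
$$
and for all $i$, $t\ge0$, and $\varphi\in H^m_\nu(\dom)$,
\begin{align*}
  \int_\dom(\widetilde u_i(t)-\widetilde u_i(0))\varphi\,\dd x
  &=-\sum_{j=1}^n\int_0^t\int_\dom A_{ij}(\widetilde u)\na\widetilde u_j\cdot
  \na\varphi\,\dd x\dd s\\
  &\phantom{xx}{}+\sum_{j=1}^n\int_\dom\bigg(\int_0^t\sigma_{ij}(\widetilde u)
  \dd\widetilde W_j\bigg)\varphi\,\dd x.
\end{align*}
\end{corollary}

\begin{corollary}[SKT model without self-diffusion]\label{cor.2}
Let (A1)--(A5) hold, $d\le2$, and $a_{i0}>0$ for all $i$. Then the conclusion of
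Corollary \ref{cor.1} holds with $H^1(\dom)$ replaced by $W^{1,1}(\dom)$, with test
functions $\varphi\in H^m_\nu(\dom)\cap W^{2,\infty}(\dom)$, and with the first term on
the right-hand side replaced by
\begin{equation}\label{2.veryweak}
  \int_0^t\int_\dom\widetilde u_i\bigg(a_{i0}+\sum_{j=1}^na_{ij}\widetilde u_j\bigg)
  \Delta\varphi\,\dd x\dd s.
\end{equation}
\end{corollary}

In the arXiv version of \cite{BHJ23}, the term \eqref{2.veryweak} is printed with a
minus sign. This is a misprint, as \eqref{2.flux} and integration by parts show.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Operator setup}\label{sec.op}

Let $(\phi_k)_{k\in\N}$ be an orthonormal basis of $L^2_\pi$ whose linear span is the
space of $\R^n$-valued polynomials; it is obtained from the monomials by the
Gram--Schmidt procedure. We call the numbers $(f,\phi_k)$ the {\em coefficients} of
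$f\in L^1(\dom;\R^n)$. By the Weierstrass theorem, $\sum_i\pi_i\|f_i\|_{L^1(\dom)}$ is
the supremum of $(f,\phi)$ over a fixed countable set of polynomials $\phi$. Hence the
coefficients determine $f$ and generate the Borel $\sigma$-algebra of $L^1(\dom;\R^n)$.
Set $V_N=\operatorname{span}\{\phi_1,\ldots,\phi_N\}$,
$P_Nf=\sum_{k\le N}(f,\phi_k)\phi_k$, and
$$
  Q_N:V_N\to V_N,\qquad Q_N(w)=P_Ne^w+\frac wN.
$$

\begin{lemma}[Change of variables]\label{lem.Q}
The map $Q_N$ is a smooth diffeomorphism. For $v\in V_N$, put
$$
  w=Q_N^{-1}(v),\qquad u=e^w,\qquad \Ent_N(v)=\Ent(u)+\frac{\|w\|^2}{2N}.
$$
Then $\Ent_N$ is smooth with compact sublevel sets, and
\begin{itemize}
\item[(i)] $\DD\Ent_N(v)[\xi]=(w,\xi)$ for $\xi\in V_N$;
\item[(ii)] $\Ent_N(P_Nf)\le\Ent(f)$ for $0\le f\in L^1(\dom;\R^n)$;
\item[(iii)] $\DD^2\Ent_N(v)[P_Ng,P_Ng]\le(g,g/u)$ for $g\in L^2_\pi$.
\end{itemize}
\end{lemma}

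\begin{proof}
The map $Q_N$ is the gradient of the smooth function
$\Phi(w)=(e^w-\one,\one)+\|w\|^2/(2N)$ on $V_N$, and
\begin{equation}\label{3.hess}
  (Q_N'(w)\xi,\xi)=(e^w\xi,\xi)+\frac{\|\xi\|^2}{N}\quad\mbox{for }\xi\in V_N.
\end{equation}
So $\Phi$ is uniformly convex, and $w\mapsto\Phi(w)-(v,w)$ has exactly one critical
point for each $v$. Thus $Q_N$ is bijective, and its inverse is smooth by the inverse
function theorem. The set $\{\Ent_N\le R\}$ is closed and contained in the image under
$Q_N$ of the ball $\{\|w\|^2\le2NR\}$, hence compact.

Since $(v,w)=(u,\log u)+\|w\|^2/N$, we have
\begin{equation}\label{3.leg}
  \Ent_N(v)=(v,w)-\Phi(w),
\end{equation}
that is, $\Ent_N$ is the Legendre transform of $\Phi$. Differentiating \eqref{3.leg}
and using $v=Q_N(w)$ gives (i). For $v=P_Nf$, \eqref{3.leg} and Young's inequality
$pq-e^q\le p\log p-p$ ($p\ge0$, $q\in\R$) give
$\Ent_N(v)\le(f,w)-(e^w-\one,\one)\le\Ent(f)$, which is (ii).
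For (iii), let $\xi=Q_N'(w)^{-1}P_Ng$. By (i), the left-hand side of (iii) equals
$(g,\xi)$, and $(g,\xi)\ge(u\xi,\xi)\ge0$ by \eqref{3.hess}. The Cauchy--Schwarz
inequality yields $(g,\xi)^2\le(g,g/u)(u\xi,\xi)\le(g,g/u)(g,\xi)$, and (iii) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence of approximate solutions}\label{sec.approx}

We first compute the entropy production. Let $u\in C^1(\overline\dom;(0,\infty)^n)$.
As $(\pi_ia_{ij})$ is symmetric,
$$
  \sum_{i,j=1}^n\pi_ia_{ij}\na(u_iu_j)\cdot\na\log u_i
  =\frac12\sum_{i,j=1}^n\pi_ia_{ij}\na(u_iu_j)\cdot\na\log(u_iu_j).
$$
Together with $\na y\cdot\na\log y=4|\na\sqrt y|^2$, this shows that
\begin{equation}\label{4.D}
  b(u,\log u)=\Dis(u):=\sum_{i=1}^n\pi_i\int_\dom\bigg(4a_{i0}|\na z_{i0}|^2
  +2\sum_{j=1}^na_{ij}|\na z_{ij}|^2\bigg)\dd x.
\end{equation}
Moreover, $\na F_i(u)=2\sum_{j=0}^na_{ij}z_{ij}\na z_{ij}$ and
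$\|z_{ij}\|_{L^2(\dom)}\le C(1+\|u\|)$, so that
\begin{equation}\label{4.b}
  |b(u,\phi)|\le C\|\na\phi\|_{L^\infty(\dom)}(1+\|u\|)\Dis(u)^{1/2}.
\end{equation}

The approximate problem is the following equation for a $V_N$-valued process $v^N$:
\begin{equation}\label{4.sde}
\begin{aligned}
  &\dd(v^N,\phi_k)=-b(u^N,\phi_k)\dd t+\sum_{\ell=1}^N(\sigma_\ell(u^N),\phi_k)
  \dd\beta_\ell,\qquad k=1,\ldots,N,\\
  &v^N(0)=P_Nu^0,\qquad w^N=Q_N^{-1}(v^N),\qquad u^N=\exp(w^N).
\end{aligned}
\end{equation}
The densities $u^N$ are positive and smooth in $x$ by construction.

\begin{proposition}[Entropy inequality]\label{prop.ent}
Problem \eqref{4.sde} has a unique solution on $[0,\infty)$. If
$$
  S_N(t)=e^{-\kappa t}\big(1+\Ent_N(v^N(t))\big)+\int_0^te^{-\kappa s}\Dis(u^N)\dd s,
  \qquad\Xi_N=\sup_{t\ge0}S_N(t),
$$
then, for all $N\in\N$ and $R>0$,
\begin{equation}\label{4.prob}
  \Prob(\Xi_N>R)\le\frac{1+\E\Ent(u^0)}{R}.
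\end{equation}
\end{proposition}

\begin{proof}
The map $v\mapsto\exp(Q_N^{-1}(v))$ is smooth from $V_N$ to $C^1(\overline\dom;\R^n)$
and sends each bounded set into some $G_c$. By (A4), equation \eqref{4.sde} is thus an
It\^o equation in $\R^N$ with locally Lipschitz coefficients. Such an equation has a
unique solution up to a time $\zeta>0$, and the solution is unbounded on $[0,\zeta)$ if
$\zeta<\infty$ \cite[Chapter IV]{IkWa89}. By It\^o's formula, Lemma \ref{lem.Q}(i), and
\eqref{4.D},
\begin{align*}
  \dd\Ent_N(v^N)+\Dis(u^N)\dd t
  &=\frac12\sum_{\ell=1}^N\DD^2\Ent_N(v^N)\big[P_N\sigma_\ell(u^N),
  P_N\sigma_\ell(u^N)\big]\dd t\\
  &\phantom{xx}{}+\sum_{\ell=1}^N(\sigma_\ell(u^N),w^N)\dd\beta_\ell.
\end{align*}
Lemma \ref{lem.Q}(iii) and (A5) bound the coefficient of $\dd t$ on the right-hand side
by $\kappa(1+\Ent_N(v^N))$. With Lemma \ref{lem.Q}(ii), we obtain for $t<\zeta$
$$
  0\le S_N(t)\le1+\Ent(u^0)+\sum_{\ell=1}^N\int_0^te^{-\kappa s}
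  (\sigma_\ell(u^N),w^N)\dd\beta_\ell.
$$
Let $\tau=\inf\{t<\zeta:S_N(t)>R\}$, with $\inf\emptyset=\infty$, and fix $t>0$. Before
time $t\wedge\tau\wedge\zeta$, the process $v^N$ stays in the compact set
$\{\Ent_N\le Re^{\kappa t}\}$. Hence $\zeta>t\wedge\tau$, and the stochastic integral
stopped at $t\wedge\tau$ has mean zero. It follows that
$$
  R\,\Prob(\tau\le t)\le\E S_N(t\wedge\tau)\le1+\E\Ent(u^0).
$$
Now let $t\to\infty$. Since $\{\zeta<\infty\}\subset\{\tau<\infty\}$ for every $R$, we
get $\zeta=\infty$ almost surely. Then $\{\Xi_N>R\}=\{\tau<\infty\}$, which proves
\eqref{4.prob}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.main}}\label{sec.skt}

\subsection{Uniform estimates}

For $R,T>0$, let $\B(R,T)$ be the set of positive functions
$u\in C^0([0,T];C^1(\overline\dom;\R^n))$ with
$$
  \sup_{0\le t\le T}\Ent(u(t))\le R,\qquad\int_0^T\Dis(u)\dd t\le R.
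$$
The definition of $\Xi_N$ shows that, for all $T>0$,
\begin{equation}\label{5.Xi}
  u^N\in\B(Re^{\kappa T},T),\quad\sup_{0\le t\le T}\|w^N(t)\|^2\le2NRe^{\kappa T}
  \qquad\mbox{on }\{\Xi_N\le R\}.
\end{equation}
We also note that $\log y-1\ge\frac12\log\lambda$ for $y\ge\lambda\ge e^2$. Thus, for
$f\ge0$,
\begin{equation}\label{5.ui}
  \int_{\{f_i>\lambda\}}f_i\,\dd x\le\frac{2\Ent(f)}{\pi_i\log\lambda},
  \qquad\lambda\ge e^2.
\end{equation}
In particular, $\B(R,T)$ is bounded in $L^\infty(0,T;L^1(\dom;\R^n))$.
The next lemma is deterministic.

\begin{lemma}[Uniform estimates]\label{lem.est}
Assume \eqref{2.nondeg}, and fix $R,T>0$ and $k\in\N$.
\begin{itemize}
\item[(i)] As $K\to\infty$, $\|u-P_Ku\|_{L^2(0,T;L^2_\pi)}\to0$ uniformly in
$u\in\B(R,T)$.
\item[(ii)] The functions $t\mapsto\int_0^t\|u\|^2\dd s$ and
$t\mapsto\int_0^tb(u,\phi_k)\dd s$, where $u\in\B(R,T)$, are equicontinuous on $[0,T]$.
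\end{itemize}
\end{lemma}

\begin{proof}
All constants are independent of $u\in\B(R,T)$. Given $\lambda\ge e^2$, we split
$u=y+r$ as follows. If $a_{ii}>0$, let $y_i=u_i$ and $r_i=0$. Since $z_{ii}=u_i$,
the bounds on $\Dis(u)$ and on the $L^1$ norm, together with the Poincar\'e--Wirtinger
inequality, bound $y_i$ in $L^2(0,T;H^1(\dom))$.

If $a_{ii}=0$, then $a_{i0}>0$ and $d\le2$, and we let $y_i=\min\{u_i,\lambda\}$ and
$r_i=(u_i-\lambda)^+$. Then $|\na y_i|\le2\sqrt\lambda\,|\na z_{i0}|$, so $y_i$ is
bounded in $L^2(0,T;H^1(\dom))$ by a constant $C(\lambda)$. The Sobolev embedding
$W^{1,1}(\dom)\hookrightarrow L^2(\dom)$, the Cauchy--Schwarz inequality, and
\eqref{5.ui} give
$$
  \|r_i\|_{L^2(\dom)}\le C\int_{\{u_i>\lambda\}}\big(u_i+2\sqrt{u_i}\,|\na z_{i0}|\big)
  \dd x\le\frac{C}{\sqrt{\log\lambda}}\big(1+\|\na z_{i0}\|_{L^2(\dom)}\big).
$$

By Rellich's theorem, the unit ball of $H^1(\dom;\R^n)$ is relatively compact in
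$L^2_\pi$. Hence $\|f-P_Kf\|\le\delta_K\|f\|_{H^1(\dom)}$ with $\delta_K\to0$, and
therefore
$$
  \|u-P_Ku\|_{L^2(0,T;L^2_\pi)}\le C(\lambda)\delta_K+\frac{C}{\sqrt{\log\lambda}}.
$$
Letting first $K\to\infty$ and then $\lambda\to\infty$ proves (i).

The $L^1$ bound implies $\|P_Ku(t)\|^2\le C(K)$. Thus, for $0\le t_1<t_2\le T$,
$$
  \int_{t_1}^{t_2}\|u\|^2\dd s\le C(K)(t_2-t_1)+\|u-P_Ku\|_{L^2(0,T;L^2_\pi)}^2,
$$
and the first family in (ii) is equicontinuous by (i). So is the second, because
\eqref{4.b} gives
$|\int_{t_1}^{t_2}b(u,\phi_k)\dd s|^2\le C(k)R\int_{t_1}^{t_2}(1+\|u\|^2)\dd s$.
\end{proof}

\subsection{Tightness of the laws of the coefficients}

Let $\CC=C^0([0,\infty);\R)$ with the topology of locally uniform convergence. Both
$\CC$ and $\CC^\N$ are Polish spaces. We consider the coefficients
$X^N=(X^N_k)_{k\in\N}$, $X_k^N=(v^N,\phi_k)$, which vanish for $k>N$. For $k\le N$, set
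\begin{equation}\label{5.M}
  M_k^N(t)=X_k^N(t)-X_k^N(0)+\int_0^tb(u^N,\phi_k)\dd s,\qquad
  g_{k\ell}^N=1_{\{\ell\le N\}}(\sigma_\ell(u^N),\phi_k),
\end{equation}
and let $M_k^N=g_{k\ell}^N=0$ for $k>N$. Equation \eqref{4.sde} says that
$M_k^N=\sum_\ell\int_0^\cdot g_{k\ell}^N\dd\beta_\ell$.

\begin{lemma}[Tightness]\label{lem.tight}
The laws of $X^N$ are tight in $\CC^\N$.
\end{lemma}

\begin{proof}
Tightness in a countable product can be checked for each coordinate, so we fix $k$ and
let $N\ge k$. Then $X_k^N(0)=(u^0,\phi_k)$ does not depend on $N$. By (A4), the
quadratic variation $\langle M_k^N\rangle$ has the density
$\sum_\ell(g_{k\ell}^N)^2\le C_\sigma(1+\|u^N\|^2)$. In view of \eqref{5.Xi}, Lemma
\ref{lem.est}(ii), and the Arzel\`a--Ascoli theorem, on $\{\Xi_N\le R\}$ the paths of
$\int_0^\cdot b(u^N,\phi_k)\dd s$ and $\langle M_k^N\rangle$ lie in a compact subset of
$\CC$ that is independent of $N$. By \eqref{4.prob}, both sequences are tight.

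The Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{ReYo99} states that a
continuous local martingale starting at zero is, on an extension of the probability
space, a Brownian motion evaluated at its quadratic variation. So
$M_k^N=B^N\circ\langle M_k^N\rangle$ with Brownian motions $B^N$. The pairs
$(B^N,\langle M_k^N\rangle)$ are tight, and composition is continuous under locally
uniform convergence. Hence $(M_k^N)_N$ is tight, and by \eqref{5.M} so is $(X_k^N)_N$.
\end{proof}

\subsection{Convergence of $(u^N)$}

By \eqref{4.prob} and Lemma \ref{lem.tight}, the triples $(\Xi_N,X^N,\beta)$, where
$\beta=(\beta_\ell)_\ell$, are tight in the Polish space $\R\times\CC^\N\times\CC^\N$.
By the theorems of Prokhorov and Skorokhod \cite[Theorems 5.1 and 6.7]{Bil99}, along a
subsequence there are random variables with the same laws, defined on one probability
space, that converge almost surely. We work on this space from now on, omit the tildes,
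and write the convergence as
$$
  (\Xi_N,X^N,\beta^N)\to(\Xi,X,\beta).
$$
The quantities $v^N=\sum_{k\le N}X^N_k\phi_k$, $w^N$, $u^N$, $M_k^N$, and $g_{k\ell}^N$
are Borel functions of $X^N$, and we define them on the new space by the same formulas.
Since $\Xi_N$ is such a function as well, \eqref{5.Xi} remains true almost surely.

{\em Step 1: Convergence of the densities.} Fix $T>0$ and a sample point outside the
exceptional null sets. The sequence $(\Xi_N)$ converges, so it is bounded. By
\eqref{5.Xi}, there is a number $R$, depending on the sample point and on $T$, such that
$u^N\in\B(R,T)$ and $\|w^N(t)\|^2\le2NR$ for all $N$ and $t\le T$. For each $k$ and
$N\ge k$, we infer that
\begin{equation}\label{5.coef}
  (u^N,\phi_k)=X_k^N-\frac{(w^N,\phi_k)}{N}\to X_k\quad\mbox{uniformly on }[0,T].
\end{equation}
The set $\mathcal K=\{f\in L^1(\dom;\R^n):f\ge0,\ \Ent(f)\le R\}$ is convex, closed by
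Fatou's lemma, and uniformly integrable by \eqref{5.ui}. By the Dunford--Pettis theorem,
it is weakly sequentially compact. Consequently, a sequence in $\mathcal K$ whose
coefficients converge has a weak limit in $\mathcal K$. Applied to $(u^N(t))_N$, this
gives for every $t\le T$ a function $u(t)\in\mathcal K$ with
\begin{equation}\label{5.u}
  (u(t),\phi_k)=X_k(t)\quad\mbox{for all }k.
\end{equation}
Applied to $(u(t_p))_p$ with $t_p\to t$, it shows that $u$ is weakly continuous. By
\eqref{5.u}, $u$ does not depend on $T$.

For each $K$, the sequence $(P_Ku^N)_N$ converges in $L^2(0,T;L^2_\pi)$ by
\eqref{5.coef}. By Lemma \ref{lem.est}(i), $(u^N)$ is therefore a Cauchy sequence in
this space, and comparing coefficients identifies its limit:
\begin{equation}\label{5.strong}
  u^N\to u\quad\mbox{in }L^2(0,T;L^2_\pi).
\end{equation}

{\em Step 2: Convergence of the nonlinear terms.} We keep the sample point fixed. By
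\eqref{5.strong}, $(z_{ij}^N)^2\to z_{ij}^2$ in $L^1(\dom\times(0,T))$. As
$|\sqrt p-\sqrt q|^2\le|p-q|$, it follows that $z_{ij}^N\to z_{ij}$ in
$L^2(\dom\times(0,T))$. If $a_{ij}>0$, the gradients $\na z_{ij}^N$ are bounded in
$L^2(\dom\times(0,T))$ by \eqref{4.D}, so they converge weakly to $\na z_{ij}$. For these
indices we obtain $z_{ij}\in L^2(0,T;H^1(\dom))$. Hence
$F_i(u)\in L^1(0,T;W^{1,1}(\dom))$ and
$$
  \na F_i(u^N)=2\sum_{j=0}^na_{ij}z_{ij}^N\na z_{ij}^N\rightharpoonup
  2\sum_{j=0}^na_{ij}z_{ij}\na z_{ij}=\na F_i(u)
  \quad\mbox{weakly in }L^1(\dom\times(0,T)).
$$
Thus $\int_0^tb(u^N,\phi_k)\dd s\to\int_0^tb(u,\phi_k)\dd s$ for every $t\le T$, and the
convergence is uniform by Lemma \ref{lem.est}(ii). This means that
\begin{equation}\label{5.Mlim}
  M_k^N\to M_k:=X_k-X_k(0)+\int_0^\cdot b(u,\phi_k)\dd s\quad\mbox{uniformly on }[0,T].
\end{equation}
Since $\sigma$ is continuous and grows at most linearly, \eqref{5.strong} and Vitali's
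theorem give $\sigma(u^N)\to\sigma(u)$ in $L^2(0,T;\ell^2(L^2_\pi))$. With
$g_{k\ell}=(\sigma_\ell(u),\phi_k)$, we conclude that
\begin{equation}\label{5.glim}
  (g_{k\ell}^N)_\ell\to(g_{k\ell})_\ell\quad\mbox{in }L^2(0,T;\ell^2).
\end{equation}

{\em Step 3: Identification of the stochastic integral.} Let $Y^N$ be the countable
family consisting of the processes $X_k^N$ and of
\begin{equation}\label{5.list}
\begin{gathered}
  \beta_\ell^N,\qquad\beta_\ell^N\beta_{\ell'}^N-\delta_{\ell\ell'}t,\qquad M_k^N,\\
  (M_k^N)^2-\int_0^t\sum_{\ell=1}^\infty(g_{k\ell}^N)^2\dd s,\qquad
  M_k^N\beta_\ell^N-\int_0^tg_{k\ell}^N\dd s\qquad(k,\ell,\ell'\in\N).
\end{gathered}
\end{equation}
It is a Borel function of $(X^N,\beta^N)$, so it has the same law as the corresponding
family on the original probability space. There, all members are adapted, and those in
\eqref{5.list} are continuous local martingales starting at zero. By \eqref{5.Mlim} and
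\eqref{5.glim}, $Y^N$ converges almost surely in $\CC^\N$ to the family $Y$ formed in the
same way from $X_k$, $\beta_\ell$, $M_k$, and $g_{k\ell}$. Let $\widetilde\F$ be the
usual augmentation of the filtration generated by $Y$. By Lemma \ref{lem.loc}, the limits
of the processes \eqref{5.list} are $\widetilde\F$-local martingales. In other words,
$\beta_\ell$ and $M_k$ are continuous local martingales with
\begin{equation}\label{5.brackets}
  \langle\beta_\ell,\beta_{\ell'}\rangle(t)=\delta_{\ell\ell'}t,\quad
  \langle M_k\rangle(t)=\int_0^t\sum_{\ell=1}^\infty g_{k\ell}^2\dd s,\quad
  \langle M_k,\beta_\ell\rangle(t)=\int_0^tg_{k\ell}\dd s.
\end{equation}
By L\'evy's characterization, the $\beta_\ell$ are independent $\widetilde\F$-Brownian
motions, and they define $\widetilde W$.

The process $u$, set to zero on the exceptional null set, is adapted by \eqref{5.u}.
Moreover, $u(t)\in L^2_\pi$ if and only if $\sum_kX_k(t)^2<\infty$, and then
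$u(t)=\sum_kX_k(t)\phi_k$. Hence $\sigma(u)$ is progressively measurable. We deduce from
\eqref{5.brackets} that
$$
  \bigg\langle M_k-\sum_{\ell\le p}\int_0^\cdot g_{k\ell}\dd\beta_\ell\bigg\rangle(t)
  =\int_0^t\sum_{\ell>p}g_{k\ell}^2\dd s\to0\quad\mbox{almost surely as }p\to\infty.
$$
Therefore $M_k=\sum_\ell\int_0^\cdot g_{k\ell}\dd\beta_\ell$. By \eqref{5.u} and
\eqref{5.Mlim}, this is \eqref{2.weak} for $\phi=\phi_k$. So, outside a single null set,
\eqref{2.weak} holds for all $t\ge0$ and all polynomials. Every term in \eqref{2.weak} is
pathwise continuous in $\phi$ with respect to the $W^{1,\infty}(\dom)$ norm. As
polynomials approximate any $\phi\in C^1(\R^d;\R^n)$ in this norm, \eqref{2.weak} holds
for all such $\phi$.

Finally, $(X_k^N(0))_{k\le K}$ has the law of $((u^0,\phi_k))_{k\le K}$ whenever
$N\ge K$. Thus the coefficients of $u(0)$ and of $u^0$ have the same joint law, and
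$u(0)$ has the law of $u^0$. The remaining assertions of Theorem \ref{thm.main} were
obtained in Steps 1 and 2.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Corollaries \ref{cor.1} and \ref{cor.2}}\label{sec.cor}

Since $m>d/2+1$ and $\dom$ is Lipschitz, every $\varphi\in H^m(\dom)$ extends to a
function in $H^m(\R^d)\subset C^1(\R^d)$. We may therefore use in \eqref{2.weak} the test
function whose $i$th component is $\varphi/\pi_i$ and whose other components vanish.
The embedding $H^m_\nu(\dom)\hookrightarrow C^0(\overline\dom)$ is compact, hence so is
the natural map $L^1(\dom)\to H^m_\nu(\dom)'$. It turns the adapted, weakly continuous
process $\widetilde u_i$ into an adapted, continuous $H^m_\nu(\dom)'$-valued process.

If all $a_{ii}$ are positive, then
$\widetilde u_i=\widetilde z_{ii}\in L^2(0,T;H^1(\dom))$, and Corollary \ref{cor.1}
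follows from \eqref{2.flux}.

If all $a_{i0}$ are positive, then $\widetilde z_{i0}$ belongs to
$L^\infty(0,T;L^2(\dom))\cap L^2(0,T;H^1(\dom))$. This gives
$\widetilde u_i=\widetilde z_{i0}^2\in L^2(0,T;W^{1,1}(\dom))$. For almost every time we
have $F_i(\widetilde u)\in W^{1,1}(\dom)$, and Green's formula yields
$$
  -\int_\dom\na F_i(\widetilde u)\cdot\na\varphi\,\dd x
  =\int_\dom F_i(\widetilde u)\Delta\varphi\,\dd x
  \quad\mbox{for }\varphi\in H^m_\nu(\dom)\cap W^{2,\infty}(\dom).
$$
This proves Corollary \ref{cor.2}.
\qed

\begin{remark}[Higher dimensions]\rm
The restriction $d\le2$ enters only through the embedding
$W^{1,1}(\dom)\hookrightarrow L^2(\dom)$ in Lemma \ref{lem.est}. As in \cite{BHJ23}, the
model without self-diffusion is not covered for $d\ge3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion of the noise terms}\label{sec.noise}

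Assumptions (A4) and (A5) are easy to check for pointwise noise.

\begin{lemma}
Let $\sum_k\|\eta_k\|_{L^\infty(\dom)}^2<\infty$. Let $s:[0,\infty)\to\R$ be continuous,
locally Lipschitz continuous on $(0,\infty)$, and such that $s(y)^2\le Cy(1+y)$. Then
$\sigma_{ij}(u)e_k=\delta_{ij}s(u_i)\eta_k$ satisfies (A4) and (A5).
\end{lemma}

\begin{proof}
Since $s$ is continuous and $|s(y)|\le C(1+y)$, the map $u\mapsto s(u_i)$ is continuous
from $L^2_+$ to $L^2(\dom)$ with linear growth. It is Lipschitz continuous on $G_c$
because $s$ is so on $[c^{-1},c]$. This gives (A4). Furthermore, by \eqref{5.ui},
\[
  \sum_\ell\big(\sigma_\ell(u),\sigma_\ell(u)/u\big)
  \le C\sum_{i=1}^n\int_\dom(1+u_i)\dd x\le C\big(1+\Ent(u)\big).\qedhere
\]
\end{proof}

The lemma applies to $s(y)=y/(1+y^{1/2+\eta})$ with $\eta>0$ and to $s(y)=y^\alpha$ with
$1/2\le\alpha\le1$. The powers are treated in \cite[Section 7]{BHJ23} by an additional
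argument that uses self-diffusion. Here they are admissible in all cases of Theorem
\ref{thm.main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}

\section{Limits of local martingales}\label{sec.app}

The following fact is well known; compare \cite[Section IX.1]{JaSh03}. We include the
proof for countable families of processes.

\begin{lemma}\label{lem.loc}
Let $Y^N\to Y$ in law in $\CC^\N$, and let $Z^N$ and $Z$ denote one fixed coordinate of
$Y^N$ and $Y$. Suppose that each $Y^N$ is adapted to a filtration for which $Z^N$ is a
local martingale with $Z^N(0)=0$. Then $Z$ is a local martingale for the usual
augmentation of the filtration generated by $Y$.
\end{lemma}

\begin{proof}
For $f\in\CC$ with $f(0)=0$ and $r>0$, let $\tau_r(f)=\inf\{t\ge0:t+|f(t)|\ge r\}$ and
$f^{[r]}=f(\cdot\wedge\tau_r(f))$. Then $\tau_r(f)\le r$ and $|f^{[r]}|\le r$. If
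$|f-\bar f|\le\delta<\min\{1,r\}$ on $[0,r+1]$, then
$$
  \tau_{r-\delta}(f)\le\tau_r(\bar f)\le\tau_{r+\delta}(f).
$$
So the map $f\mapsto f^{[r]}$ is continuous at every $f$ for which the nondecreasing
function $\rho\mapsto\tau_\rho(f)$ is continuous at $r$. Such a function has at most
countably many jumps. By Fubini's theorem, for almost every $r$ the map is therefore
continuous at $Z$ almost surely. Fix such an $r$, times $s<t$, and a bounded continuous
function $\psi$ on $\CC^\N$. Since $(Z^N)^{[r]}$ is a bounded martingale,
$$
  \E\big[\big((Z^N)^{[r]}(t)-(Z^N)^{[r]}(s)\big)\,\psi\big(Y^N(\cdot\wedge s)\big)\big]=0.
$$
By the continuous mapping theorem, the same identity holds for $Z$ and $Y$. Thus
$Z^{[r]}$ is a bounded continuous martingale for the filtration generated by $Y$, and
hence for its usual augmentation. The stopping times $\tau_r(Z)$ tend to infinity as
$r\to\infty$, which completes the proof.
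\end{proof}

\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AFH19} G.~Alldredge, M.~Frank, and C.~Hauck. A regularized entropy-based moment
method for kinetic equations. {\em SIAM J. Appl. Math.} 79 (2019), 1627--1653.

\bibitem{Bil99} P.~Billingsley. {\em Convergence of Probability Measures}. Second edition.
Wiley, New York, 1999.

\bibitem{BHJ23} M.~Braukhoff, F.~Huber, and A.~J\"ungel. Global martingale solutions for
stochastic Shigesada--Kawasaki--Teramoto population models. {\em Stoch. Partial Diff.
Eqs.: Anal. Comput.} (2023), doi:10.1007/s40072-023-00289-7. Section numbers refer to
arXiv:2202.12602.

\bibitem{BPS22} M.~Braukhoff, I.~Perugia, and P.~Stocker. An entropy structure preserving
space-time formulation for cross-diffusion systems: analysis and Galerkin discretization.
{\em SIAM J. Numer. Anal.} 60 (2022), 364--395.

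\bibitem{BrOn13} Z.~Brze\'zniak and M.~Ondrej\'at. Stochastic geometric wave equations
with values in compact Riemannian homogeneous spaces. {\em Ann. Probab.} 41 (2013),
1938--1977.

\bibitem{ChJu04} L.~Chen and A.~J\"ungel. Analysis of a multi-dimensional parabolic
population model with strong cross-diffusion. {\em SIAM J. Math. Anal.} 36 (2004),
301--322.

\bibitem{ChJu06} L.~Chen and A.~J\"ungel. Analysis of a parabolic cross-diffusion
population model without self-diffusion. {\em J. Diff. Eqs.} 224 (2006), 39--59.

\bibitem{CDJ18} X.~Chen, E.~Daus, and A.~J\"ungel. Global existence analysis of
cross-diffusion population systems for multiple species. {\em Arch. Ration. Mech. Anal.}
227 (2018), 715--747.

\bibitem{DHJ20} G.~Dhariwal, F.~Huber, and A.~J\"ungel. Global martingale solutions for a
stochastic Shigesada--Kawasaki--Teramoto population model. Preprint, 2020.
arXiv:2012.12765.

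\bibitem{DHJKN21} G.~Dhariwal, F.~Huber, A.~J\"ungel, C.~Kuehn, and A.~Neam\c{t}u. Global
martingale solutions for quasilinear SPDEs via the boundedness-by-entropy method.
{\em Ann. Inst. H. Poincar\'e Probab. Stat.} 57 (2021), 577--602.

\bibitem{DJZ19} G.~Dhariwal, A.~J\"ungel, and N.~Zamponi. Global martingale solutions for
a stochastic population cross-diffusion system. {\em Stoch. Process. Appl.} 129 (2019),
3792--3820.

\bibitem{Egg19} H.~Egger. Structure preserving approximation of dissipative evolution
problems. {\em Numer. Math.} 143 (2019), 85--106.

\bibitem{GGJ03} G.~Galiano, M.~Garz\'on, and A.~J\"ungel. Semi-discretization in time and
numerical convergence of solutions of a nonlinear cross-diffusion population model.
{\em Numer. Math.} 93 (2003), 655--673.

\bibitem{GJP24} S.~G\'omez, A.~J\"ungel, and I.~Perugia. Structure-preserving local
discontinuous Galerkin method for nonlinear cross-diffusion systems. Preprint, 2024.
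arXiv:2406.17900.

\bibitem{HoSe12} M.~Hofmanov\'a and J.~Seidler. On weak solutions of stochastic
differential equations. {\em Stoch. Anal. Appl.} 30 (2012), 100--121.

\bibitem{Hub25} F.~Huber. Fluctuation correction and global solutions for the stochastic
Shigesada--Kawasaki--Teramoto system via entropy-based regularization. Preprint, 2025.
arXiv:2501.17953.

\bibitem{IkWa89} N.~Ikeda and S.~Watanabe. {\em Stochastic Differential Equations and
Diffusion Processes}. Second edition. North-Holland, Amsterdam, 1989.

\bibitem{JaSh03} J.~Jacod and A.~Shiryaev. {\em Limit Theorems for Stochastic Processes}.
Second edition. Springer, Berlin, 2003.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion
systems. {\em Nonlinearity} 28 (2015), 1963--2001.

\bibitem{Kha12} R.~Khasminskii. {\em Stochastic Stability of Differential Equations}.
Second edition. Springer, Berlin, 2012.

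\bibitem{KuNe20} C.~Kuehn and A.~Neam\c{t}u. Pathwise mild solutions for quasilinear
stochastic partial differential equations. {\em J. Diff. Eqs.} 269 (2020), 2185--2227.

\bibitem{ReYo99} D.~Revuz and M.~Yor. {\em Continuous Martingales and Brownian Motion}.
Third edition. Springer, Berlin, 1999.

\bibitem{SKT79} N.~Shigesada, K.~Kawasaki, and E.~Teramoto. Spatial segregation of
interacting species. {\em J. Theor. Biol.} 79 (1979), 83--99.

\end{thebibliography}
\end{document}
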